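\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calP}{\mathcal P}
\newcommand{\sa}{\mathsf a}
\newcommand{\sff}{\mathsf f}
\title{Nonrigidity for substitutions and self-similar\\ interval translation maps}
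\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A primitive aperiodic substitution is not rigid if the lengths of its
iterated return words involve an eigenvalue of modulus greater than one
that is multiplicatively independent of the Perron eigenvalue. This
extends a criterion of Hubert and Skripchenko, which requires a root of
unity. It follows that the Perron eigenvalue of a rigid substitution is a
Pisot or Salem number. Outside the Salem case, weak mixing excludes
rigidity, and rigidity is equivalent to purely discrete spectrum unless
two eigenvalues are in multiplicative resonance. A resonant example on
three letters is rigid without having purely discrete spectrum. As an
application, every nondegenerate self-similar Bruin map is nonrigid,
including those of the three-interval Bruin--Troubetzkoy family.
\end{abstract}

\section{Introduction and main results}

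A probability-preserving map $T$ is \emph{rigid} if $f\circ T^{q_j}\to f$
in $L^2$ for all $f\in L^2$, along one sequence $q_j\to\infty$. Systems
with purely discrete spectrum are rigid, and it is natural to ask whether
a primitive substitution can be rigid for any other reason. In constant
length, rigidity was characterized combinatorially by
Donoso--Maass--Radi\'c \cite{DMR}. Classes of nonrigid interval exchanges
were found by Ferenczi--Hubert \cite{FH} and Robertson \cite{Robertson}.
For general substitutions, Hubert--Skripchenko \cite[Theorem~1.2]{HS}
recently proved nonrigidity when the incidence matrix has a suitable
periodic vector, and deduced that one interval translation map on eight
intervals is nonrigid. Their condition forces a root of unity to be an
eigenvalue. In this paper we remove that restriction.

Let $\sigma$ be a primitive aperiodic substitution with incidence matrix
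$M_{ij}=|\sigma(j)|_i$, Perron eigenvalue $\lambda$, subshift
$(X_\sigma,S)$ and invariant probability $\nu$. We write $\ab(w)$ for the
letter-count column of a word, $\one$ for the row of ones, and
\[
 d_\nu(q)=\nu\{x:x_0\ne x_q\}\qquad(q\in\Z).
\]
The function $d_\nu$ is even, subadditive and positive for $q\ne0$. Since
cylinder functions are dense in $L^2$, the system is rigid exactly when
$\inf_{q\ge1}d_\nu(q)=0$.

A word $r$ is a \emph{return word} to a letter $a$ if $ra$ is admissible
and $a$ occurs in $r$ exactly once, as its first letter. For large $n$,
the length $|\sigma^n(r)|$ is uniquely a sum of terms $c_\gamma(n)\gamma^n$,
where $\gamma$ runs over the nonzero eigenvalues of $M$ and the $c_\gamma$
are polynomials. We call $\gamma$ \emph{visible} if $c_\gamma\ne0$ for some
return word, and denote the set of visible eigenvalues by $\Lambda$. It
contains $\lambda$ and is stable under Galois conjugation. These numbers
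also govern the eigenvalues of the dynamical system; see \cite{FMN}.

\begin{theorem}\label{thm:criterion}
Let $\sigma$ be a primitive aperiodic substitution. Assume that $\Lambda$
contains
\begin{enumerate}
\item[\textup{(a)}] a root of unity, or
\item[\textup{(b)}] a number of modulus greater than one that is
multiplicatively independent of $\lambda$.
\end{enumerate}
Then $\inf_{q\ge1}d_\nu(q)>0$, so that $\sigma$ is not rigid.
\end{theorem}

The hypothesis in \cite{HS} is that $M^pu=u$ and $\one u\ne0$ for some
rational $u$ in the span of the return-word columns. The sequence
$\one M^nu$ is then periodic and nonzero, so (a) holds. Case (a) follows by
the method of that paper. Case (b) is new and needs a different argument.

Call $\sigma$ \emph{resonant} if $\gamma^i=\lambda^j$ for some
$\gamma\in\Lambda\setminus\{\lambda\}$ and some integers $i,j\ge1$.
Substitutions of constant length, and those with irreducible
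characteristic polynomial, are not resonant. Integers greater than one
count as Pisot numbers.

\begin{theorem}\label{thm:classification}
Let $\sigma$ be a primitive aperiodic substitution.
\begin{enumerate}
\item[\textup{(i)}] If $\sigma$ is rigid, then $\lambda$ is a Pisot or Salem
number, and every visible eigenvalue has a positive power conjugate to a
positive power of $\lambda$.
\item[\textup{(ii)}] If $\lambda$ is not a Salem number and $\sigma$ is weakly
mixing, then $\sigma$ is not rigid.
\item[\textup{(iii)}] If $\lambda$ is not a Salem number and $\sigma$ is not
resonant, then $\sigma$ is rigid if and only if it has purely discrete
spectrum.
\end{enumerate}
\end{theorem}

Forni asked whether self-induced interval exchanges with a noncircular
permutation are nonrigid \cite[Question~3]{FH}. Applied to the natural
coding, Theorem~\ref{thm:classification} gives a positive answer when the
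scaling factor is neither Pisot nor Salem, and also for weakly mixing
exchanges with a Pisot factor.

We turn to interval translation maps. For $d\ge2$ and
$1=\alpha_0>\alpha_1>\dots>\alpha_d>0$, Bruin's map $T_\alpha$ of $[0,1)$
adds $\alpha_i$ on $[1-\alpha_{i-1},1-\alpha_i)$, $1\le i\le d$, and adds
$\alpha_d-1$ on $[1-\alpha_d,1)$ \cite{Bruin}. Let $\calP(x)$ be the index of
the interval containing $x$. The family is renormalized by
\[
 G_d(\alpha)=\Bigl(\frac{\alpha_2}{\alpha_1},\dots,\frac{\alpha_d}{\alpha_1},
 k+\frac{\alpha_d-1}{\alpha_1}\Bigr),\qquad k=\lfloor1/\alpha_1\rfloor .
\]
We say that $T_\alpha$ is \emph{nondegenerate self-similar} if $\alpha$ is
$G_d$-periodic and its whole orbit satisfies the strict inequalities above.

\begin{theorem}\label{thm:bruin}
For every $d\ge2$, every nondegenerate self-similar Bruin map $T_\alpha$ is
nonrigid. More precisely, its unique invariant probability $\mu$ satisfies
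\[
 \inf_{q\ge1}\mu\{x:\calP(x)\ne\calP(T_\alpha^qx)\}>0 .
\]
\end{theorem}

The example of \cite[Theorem~1.3]{HS} is one such map with $d=7$. The
lower bound there is explicit, whereas ours is not. For $d=2$, the family
of Bruin--Troubetzkoy \cite{BT}, condition (a) never holds, and the
construction of a nonrigid map was left open in \cite[Remark~1.4]{HS}.

Our last theorem shows that independence cannot be omitted from (b), and
that the equivalence in Theorem~\ref{thm:classification}(iii) is false for
resonant substitutions. Rigid examples without discrete spectrum were
known among $S$-adic Toeplitz systems \cite[Example~4.20]{BKOR}.

\begin{theorem}\label{thm:example}
The primitive aperiodic substitution
\[
 a\mapsto aabcca,\qquad b\mapsto abcc,\qquad c\mapsto bcc
\]
has $\Lambda=\{4,2\}$. It is rigid along the sequence $2^m$, and its
spectrum is not purely discrete.
\end{theorem}

\begin{remark}[The cases that remain open]
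We do not classify the resonant Pisot substitutions. Nor do we decide
rigidity when $\lambda$ is a Salem number and both (a) and (b) fail, as
happens for an irreducible characteristic polynomial. The proof of (b)
uses expansion in a second eigendirection, and conjugates on the unit
circle do not provide it.
\end{remark}

\section{Visible eigenvalues and nonrigidity}\label{sec:criterion}

\subsection{Structure of the proof}

We compare a fixed point of $\sigma$ with its translate by $q$, and follow
a random position downwards through the substitution levels. At each level
the two tilings differ by an integer offset. This is a version of the
overlap algorithm of \cite{Solomyak}, but with infinitely many states. By
recognizability, it suffices to show that the tilings fail to match at a
fixed level with probability bounded away from zero.

An offset that leads to a match after few nontrivial steps is a sparse
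combination of return lengths. Two estimates show that this is unlikely.
First, away from finitely many exceptional configurations, a bounded
number of steps produces a nonsparse offset with positive probability. Here
we use linear forms in logarithms, through a gap argument modelled on that
of Stewart \cite{Stewart}. Second, after many nontrivial steps no single
offset carries much probability. Here we use a theorem of Evertse. The two
estimates overlap enough to give a summable bound over all scales. A
related gap argument, based on Liouville's inequality, is used in
\cite{BMS} for quantitative weak mixing.

The letters $c,C$ denote positive constants that do not depend on $q$ or
on the level. We write $\hgt$ for the absolute logarithmic Weil height.

\subsection{Return words and roots of unity}\label{sec:return}

The image of a return word is a product of return words. Hence the span
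of the sequences $n\mapsto|\sigma^n(r)|$, considered for large $n$, is shift
invariant, and contains $\gamma^n$ for each $\gamma\in\Lambda$. In
particular, the visible eigenvalues of $\sigma^p$ are the $p$th powers of
those of $\sigma$. After passing to a power we may therefore assume that
$\sigma(a)$ begins with $a$ for some letter $a$, and that the multiplicative
group generated by $\Lambda$ is torsion free.

Let $\calB$ be the set of return words to $a$. By aperiodicity,
$|\calB|\ge2$. Decomposing each $\sigma(b)$ into return words defines a
substitution $\tau$ on $\calB$. After taking a further power, its incidence
matrix $A$ is positive. Put $h_n(b)=|\sigma^n(b)|$, so that $h_n=h_0A^n$ and
\[
 h_n=\lambda^n\bigl(\ell+O(\kappa^n)\bigr),\qquad \ell A=\lambda\ell,
 \quad \ell>0,\quad \kappa<1 .
\]
Linear maps are applied to words through their count columns.

If $r$ is any return word, then for large $k$ the word $\sigma^k(r)$ is a
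cyclic rotation of a product of words of $\calB$. Returns to $a$ thus
detect all of $\Lambda$, and
\begin{equation}\label{eq:expansion}
 h_nv=\sum_{\gamma\in\Lambda}c_\gamma(n,v)\gamma^n\qquad(n\ge|\calB|),
\end{equation}
where $c_\gamma(X,v)$ is linear in $v$, polynomial in $X$, not identically
zero, and defined over $F=\Q(\Lambda)$. Let $g_\gamma$ be its degree in $X$
and $\phi_\gamma(v)$ its leading coefficient. Since
$c_\gamma(X,Av)=\gamma c_\gamma(X+1,v)$, we have $\phi_\gamma A=\gamma\phi_\gamma$.

The next lemma is a reformulation of the estimates in \cite[Section~3]{HS}.

\begin{lemma}\label{lem:HS}
Let $q\ge1$, and let $n$ be least with $|\sigma^n(a)|\ge q$. Then
$d_\nu(h_nv)\le C\|v\|\,d_\nu(q)$ for all $v\in\Z^{\calB}$.
\end{lemma}

\begin{proof}
By subadditivity it suffices to bound $d_\nu(j)$ for $j=h_n(b)$, where
$q\le j\le Cq$. By linear recurrence \cite[Proposition~25]{DHS}, there is
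$K$ such that each admissible word of length $KN$ contains all admissible
words of length $N$. Integrating, we see that an admissible word of length
$N$ has at most $KNd_\nu(q)$ mismatches at distance $q$.

Let $w$ be the prefix of length $q$ of $\sigma^n(a)$. An admissible word of
length $O(q)$ that begins with $w$ therefore differs from a prefix of
$w^\infty$ in $O(qd_\nu(q))$ places. Applied to $\sigma^n(b)w$, this shows
that $w$ differs from its cyclic rotation by $j$ in $O(qd_\nu(q))$ places.
Hence an admissible word of length $2Kj$ beginning with $w$ has
$O(qd_\nu(q))$ mismatches at distance $j$. It contains every admissible word
of length $2j$, so $jd_\nu(j)=O(qd_\nu(q))$.
\end{proof}

In case (a) we now have $1\in\Lambda$. There is then $v\in\Z^{\calB}$ such
that $h_nv$ equals a fixed integer $j\ne0$ for large $n$.
Lemma~\ref{lem:HS} gives $d_\nu(q)\ge c\,d_\nu(j)>0$ for large $q$, as
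required.

For the rest of Section~\ref{sec:criterion}, assume that (b) holds and
(a) does not. Choose $\gamma_*\in\Lambda$ multiplicatively independent of
$\lambda$ and of largest possible modulus $\beta$. Then $1<\beta<\lambda$.
The elements of $\Lambda$ of modulus greater than $\beta$ generate a
torsion-free group of rank one. They are therefore positive powers of one
number $\theta\in F$, which is multiplicatively independent of $\gamma_*$.
Put
\[
 \Gamma=\{\gamma\in\Lambda:|\gamma|=\beta\},\qquad
 \pi=(\phi_\gamma)_{\gamma\in\Gamma}:\C^{\calB}\to\C^\Gamma,\qquad
 D=\operatorname{diag}(\gamma)_{\gamma\in\Gamma}.
\]
Then $\pi A=D\pi$, and $\pi$ is onto because the eigenvalues are distinct.

\subsection{Exceptional configurations}

For a word $w$ over $\calB$ define
\[
 \Phi_w\bigl(\lambda^{-k}\ell(p)\bigr)=D^{-k}\pi(p)
 \qquad(p\text{ a prefix of }\tau^k(w),\ k\ge0).
\]
These are the classical self-affine functions attached to a substitution;
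see \cite{DKT,Bufetov}. For $w$ of bounded length, a factor of $\tau^k(w)$ of
length $N$ is a product of words $\tau^j(b)$ with $\lambda^j\le CN$, boundedly
many for each $j$. Thus $\Phi_w$ extends to a H\"older function on
$[0,\ell(w)]$ with exponent $\alpha=\log\beta/\log\lambda\in(0,1)$. If a letter
$b$ of $\tau^k(w)$ corresponds to the subinterval starting at $x_0$, then
\begin{equation}\label{eq:selfaffine}
 \Phi_w(x_0+\lambda^{-k}x)=\Phi_w(x_0)+D^{-k}\Phi_b(x)\qquad(0\le x\le\ell(b)).
\end{equation}

Let $\psi$ be a linear form of norm one on $\C^\Gamma$. Since $\pi$ is onto,
$\psi\Phi_b$ has increments at least $c\beta^{-k}$ on intervals of length
$O(\lambda^{-k})$, so it is not affine. By compactness its uniform distance
from the affine functions is bounded below, independently of $\psi$. As
$\beta^{-1}D$ is an isometry, \eqref{eq:selfaffine} gives
\begin{equation}\label{eq:nonaffine}
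 \inf_{f\text{ affine}}\ \sup_I|\psi\Phi_w-f|\ge c|I|^\alpha
\end{equation}
for all intervals $I\subset[0,\ell(w)]$ and all $w$ of bounded length.

Fix an integer $R\ge4\lambda\max\ell/\min\ell$. A \emph{configuration} is a
triple $(b,w,y)$, where $b\in\calB$, the word $w=w_1\cdots w_R$ is admissible
for $\tau$, and $0\le y\le2\max\ell$. Distances between configurations are
measured in $y$, and are infinite if the pairs $(b,w)$ differ. A
configuration is \emph{exceptional} if
\begin{equation}\label{eq:exceptional}
 x\longmapsto\psi\bigl(\Phi_b(x)-\Phi_w(x+y)\bigr)
\end{equation}
is constant on $[0,\ell(b)]$ for some unit form $\psi$. For example, the
\emph{diagonal} configurations $(w_2,w,\ell(w_1))$ are exceptional.

\begin{lemma}\label{lem:finite}
There are finitely many exceptional configurations.
\end{lemma}

\begin{proof}
Let $(b,w,y)$ and $(b,w,y+\delta)$ be exceptional, with $\delta>0$ and forms
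$\psi,\psi'$. Suppose that $\delta\le\ell(b)/N$ and $\|\psi-\psi'\|\le N^{-2}$
for an integer $N$. Up to an additive constant,
\[
 \psi\bigl(\Phi_w(x+y+\delta)-\Phi_w(x+y)\bigr)
 =(\psi-\psi')\bigl(\Phi_w(x+y+\delta)-\Phi_b(x)\bigr).
\]
The right side varies by at most $CN^{-2}(N\delta)^\alpha$ on $[0,N\delta]$.
Summing along $x=0,\delta,2\delta,\dots$, and using the H\"older bound between
these points, we find that $\psi\Phi_w$ is within $C\delta^\alpha$ of an affine
function on $[y,y+N\delta]$. For a large fixed $N$ this contradicts
\eqref{eq:nonaffine}. The pairs $(y,\psi)$ with distinct $y$ are therefore
uniformly separated in a compact set.
\end{proof}

Choose $\zeta\in(0,\min\ell)$ so that no exceptional configuration has
$y=\zeta$ or $y=\zeta+\ell(w_1)$. Let $E$ be the set of those with
$\zeta<y<\zeta+\ell(w_1)$. It contains the diagonal ones. Choose $\eta>0$ so
that the elements of $E$ are at distance at least $10\lambda\eta$ from each
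other and from these two endpoints.

Each $e=(b,w,y)\in E$ has one \emph{child} $(b',w',y')$ for each prefix $pb'$
of $\tau(b)$. To define it, let $p'$ be the longest prefix of $\tau(w)$ with
\[
 y':=\lambda y+\ell(p)-\ell(p')\ge\zeta ,
\]
and let $w'$ consist of the next $R$ letters. These exist because
$|p'|\le R$ and $|\tau(w)|\ge2R$. By \eqref{eq:selfaffine}, the child belongs
to $E$. We label the edge from $e$ to it by the \emph{digit}
$\ab(p)-\ab(p')$. This makes $E$ a finite directed graph.

To an infinite path in $E$ with digits $p_1,p_2,\dots$, and to each
$\gamma\in\Lambda$ with $|\gamma|>1$, associate the polynomial
\begin{equation}\label{eq:P}
 P_\gamma(X)=\sum_{k\ge1}\gamma^{-k}c_\gamma(X-k,p_k).
\end{equation}
Its coefficients depend continuously on the path. We call $e$ \emph{quiet}
if all paths from $e$ give the same family $(P_\gamma)$. Children of quiet
configurations are quiet.

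\begin{lemma}\label{lem:quiet}
There are vectors $v_e\in\Q^{\calB}$, for quiet $e$, such that
$h_np=h_{n+1}v_e-h_nv_{e'}$ for every edge $e\to e'$ with digit $p$ and every
$n\ge|\calB|$.
\end{lemma}

\begin{proof}
Let $V$ be the quotient of $\Q^{\calB}$ by the common kernel of the maps
$v\mapsto c_\gamma(\cdot,v)$. The eigenvalues of $A$ on $V$ lie in $\Lambda$,
so $A$ and all $1-A^{-j}$, $j\ge1$, are invertible there. Take an eventually
periodic path from $e$, with preperiod $i$ and period $j$, and let $v_e$
represent
\[
 \sum_{k\le i}A^{-k}p_k+(1-A^{-j})^{-1}\sum_{i<k\le i+j}A^{-k}p_k\in V .
\]
Then $P_\gamma=c_\gamma(\cdot,v_e)$ for $|\gamma|>1$, for this path and hence
for every path from $e$. Consequently $z=Av_e-p-v_{e'}$ satisfies
$c_\gamma(\cdot,z)=0$ whenever $|\gamma|>1$. By Kronecker's theorem each
element of $\Lambda$ has a conjugate of modulus greater than one. Since $z$
is rational, all $c_\gamma(\cdot,z)$ vanish, and $h_nz=0$.
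\end{proof}

\subsection{Tiles and offsets}\label{sec:tiles}

Write the fixed point $\omega=\sigma^\infty(a)$ as $b_0b_1\cdots$ with
$b_i\in\calB$. The decomposition $\omega=\sigma^n(b_0)\sigma^n(b_1)\cdots$
partitions $\N$ into intervals, called \emph{$n$-tiles}, of types
$b_0,b_1,\dots$. Each $n$-tile is a union of $(n-1)$-tiles, its children.
All levels below are assumed large. We only consider tiles lying to the
right of the first $m$-tile, for a top level $m$ to be chosen.

Fix $q\ge1$. Let $T$ be an $n$-tile of type $b$ starting at $t$, and let $t'$
be the last starting point of an $n$-tile with $t'\le t+q-\zeta\lambda^n$. The
\emph{offset} of $T$ is the integer $s(T)=t+q-t'$. Its configuration is
$(b,w,\lambda^{-n}s(T))$, where $w$ lists the types of the $R$ tiles from $t'$
onwards. Along a descending sequence of tiles $T_j$, the offsets
$s_j=s(T_j)$ satisfy
\begin{equation}\label{eq:step}
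 s_j=s_{j+1}+h_jp_j .
\end{equation}
The digit $p_j$ is a difference of two prefix counts, as above, and ranges
over a finite set.

A tile is \emph{attached} to $e\in E$ if its configuration is within $\eta$
of $e$, and is \emph{free} if there is no such $e$. Suppose that an $n$-tile
is attached to $e$, with signed deviation $\Delta$ in $y$. By the choice of
$\eta$, its children have the same words and digits as the children of $e$,
and their deviations from the latter are
\begin{equation}\label{eq:deviation}
 \lambda\Delta+O(\kappa^n).
\end{equation}
In particular, each child is either free or attached to the corresponding
child of $e$. A tile is \emph{active} unless it is attached to a quiet
configuration. Along a descending sequence we also speak of free and active
levels. The level just below an inactive one is inactive or free.

\begin{lemma}\label{lem:spread}
There are $c,C$, independent of $L$, with the following property for
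$n\ge n(L)$. Let $T$ be a free $(n+L)$-tile. For each $n$-tile $U\subset T$,
sum \eqref{eq:step} to write $s(U)=s(T)+h_nv_U$, where
$v_U=\sum_{j=n}^{n+L-1}A^{j-n}p_j$. Then every unit form $\psi$ satisfies
\[
 \max_{U,U'}|\psi\pi(v_U-v_{U'})|\ge c\beta^L-C .
\]
\end{lemma}

\begin{proof}
The configuration $(b,w,y)$ of $T$ lies within $O(\kappa^n)$ of a fixed compact
set containing no exceptional configuration. The oscillation of
\eqref{eq:exceptional} is therefore at least $c$. We have
$v_U=\ab(p)-\ab(p')$ for prefixes $p$ of $\tau^L(b)$ and $p'$ of $\tau^L(w)$,
and $|\lambda^Ly+\ell(p)-\ell(p')|\le C$. Hence
\[
 D^{-L}\pi v_U=\Phi_b(x)-\Phi_w(x+y)+O(\beta^{-L}),\qquad x=\lambda^{-L}\ell(p).
\]
These points $x$ are $O(\lambda^{-L})$-dense in $[0,\ell(b)]$, and the lemma
follows.
\end{proof}

An $n$-tile $T$ is \emph{matched} if $T+q$ is an $n$-tile of the same type.
Its offset is then $h_n(w_1)$. Given a bottom level $n_*$ and a descending
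sequence, let $\sa(n)$ and $\sff(n)$ be the numbers of active and of free
levels in $(n_*,n]$.

\begin{lemma}\label{lem:representation}
There is a finite set $Z\subset\Q^{\calB}$, containing $0$ and independent of
$q$ and $n_*$, with the following property. If $T_{n_*}$ is matched, then
\[
 s_n=\sum_{j=n_*}^nh_jz_j,\qquad z_j\in Z .
\]
At most $2\sa(n)+2$ of the $z_j$ are nonzero, and their indices are covered
by $\sff(n)+3$ intervals of at most $\sa(n)+1$ integers each.
\end{lemma}

\begin{proof}
Sum \eqref{eq:step} down to $n_*$. By Lemma~\ref{lem:quiet}, each run of
inactive levels telescopes. A term can remain at $j$ only if $j\in\{n_*,n\}$,
or if $j$ or $j+1$ is an active level in $(n_*,n]$. Each maximal run of
active levels has a free level at its top, except possibly a run containing
$n$. There are thus at most $\sff(n)+1$ such runs.
\end{proof}

\subsection{Escape from sparse offsets}

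An integer is \emph{$n$-sparse} if it equals $\sum_{j=|\calB|}^nh_jz_j$ with
$z_j\in Z$, where the indices with $z_j\ne0$ are covered by at most
$(\log n)^{1/3}$ intervals of at most $\sqrt n$ integers each.

We use the following case of Baker's estimate \cite{BW}. For fixed
$\gamma_*,\theta\in F^\times$ there is $C$ such that, for $\xi\in F^\times$,
$B\ge2$ and integers $|i|,|j|\le B$,
\begin{equation}\label{eq:baker}
 \xi\theta^i\gamma_*^j=1\qquad\text{or}\qquad
 |\xi\theta^i\gamma_*^j-1|\ge\exp\bigl(-C(1+\hgt\xi)\log B\bigr).
\end{equation}

\begin{proposition}\label{prop:escape}
There is $L$ such that, for all large $n$, every free $(n+L)$-tile contains
an $n$-tile whose offset is not $n$-sparse.
\end{proposition}

\begin{proof}
Suppose that all these offsets are sparse. Let $i$ run over the pairs
$(U,U')$ in Lemma~\ref{lem:spread}, and put $v_i=v_U-v_{U'}$. Then
$h_nv_i=\sum_{j\le n}h_jz_{ij}$ with $z_{ij}\in Z-Z$. Expand by
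\eqref{eq:expansion} and sort the eigenvalues by modulus. For some
$\beta_1<\beta$ we get
\begin{equation}\label{eq:system}
 \sum_{\gamma\in\Gamma}Y_{i\gamma}\,n^{g_\gamma}\gamma^n=\Theta_i+O(\beta_1^n),
\end{equation}
where
\[
 Y_{i\gamma}=n^{-g_\gamma}\Bigl(c_\gamma(n,v_i)
 -\sum_{j\le n}c_\gamma(j,z_{ij})\gamma^{j-n}\Bigr),\qquad
 \Theta_i=\sum_ku_{ik}\theta^k .
\]
Here $0\le k\le Cn$, and the $u_{ik}\in F$ have a fixed common denominator and
conjugates of size at most $n^C$. For large $n$, the difference
$Y_{i\gamma}-\phi_\gamma(v_i)$ is bounded independently of $L$. By
Lemma~\ref{lem:spread} we can fix $L$ so that
$\|Yx\|_\infty\ge2\|x\|_\infty$ for all $x\in\C^\Gamma$. Constants may now
depend on $L$.

\emph{Choice of a gap.} Put $k_*=\lfloor n\log\beta/\log|\theta|\rfloor$ and
$\Omega=(\log n)^2$. Let $\mathcal J$ consist of $n$ and the indices $j$ with
some $z_{ij}\ne0$. Let $\mathcal K$ consist of $k_*$ and the exponents $k$ with
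some $u_{ik}\ne0$. By sparseness, $\mathcal J-\mathcal J$ and
$\mathcal K-\mathcal K$ are covered by $O((\log n)^{2/3})$ intervals of length
$O(\sqrt n)$. Each meets at most two of the ranges
$(\sqrt n\,\Omega^t,\sqrt n\,\Omega^{t+1}]$, $t\ge0$. One of the first
$O((\log n)^{2/3})$ ranges, say $(H,H\Omega]$, therefore avoids both difference
sets. Note that $H\ge\sqrt n$ and $H\Omega=o(n)$.

\emph{Truncation.} Keeping only the terms with $j\ge n-H$ in $Y$ gives a
matrix $Y'=Y+O(e^{-cH\Omega})$ with bounded entries of height $O(H)$. The set
$\mathcal K$ splits into classes of diameter at most $H$, at mutual distances
greater than $H\Omega$. The class of $k$ contributes $\theta^k\xi$ to $\Theta_i$,
with $\hgt\xi=O(H)$. By Liouville's inequality, $\xi=0$ or $|\xi|\ge e^{-CH}$.
The highest nonzero contribution thus dominates all lower ones. If it came
from a class above that of $k_*$, we would have
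$|\Theta_i|\ge\beta^ne^{cH\Omega}$, contrary to \eqref{eq:system}. Hence
\[
 \sum_{\gamma\in\Gamma}Y'_{i\gamma}\,n^{g_\gamma}\gamma^n
 =\theta^{k_*}\xi_i+O(\beta^ne^{-cH\Omega}),\qquad\hgt\xi_i=O(H).
\]

\emph{Isolation of one eigenvalue.} The matrix $Y'$ is bounded and satisfies
$\|Y'x\|_\infty\ge\|x\|_\infty$. By compactness, one of its maximal minors is
bounded away from zero. Cramer's rule gives $\xi\in F$ with
\[
 \hgt\xi=O(H),\qquad|\xi\theta^{k_*}\gamma_*^{-n}-1|\le e^{-cH(\log n)^2}.
\]
By \eqref{eq:baker}, $\xi=\gamma_*^n\theta^{-k_*}$. Since $\gamma_*$ and $\theta$
are multiplicatively independent, this number has height at least $cn$.
This contradicts $H=o(n)$.
\end{proof}

\subsection{Anticoncentration of the offset}

A uniformly chosen point of a tile determines a random descending sequence
$(T_j)$. Given $T_j$, each descendant $L$ levels lower has probability at
least $c\lambda^{-L}$.

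We use \cite[Theorem~1]{Evertse} in the following form. Let $\mathcal S$ be a
finite set of places of $F$ containing the archimedean ones, with absolute
values normalized as in the definition of $\hgt$. For each $r$, only
finitely many projective points $x=(x_0:\dots:x_r)$ have $\mathcal S$-integral
coordinates satisfying
\begin{equation}\label{eq:evertse}
 \sum_ix_i=0,\qquad
 \sum_{v\in\mathcal S}\sum_i\log|x_i|_v\le\tfrac12\hgt(x),
\end{equation}
with no vanishing proper nonempty subsum.

\begin{lemma}\label{lem:separation}
There is $c_0\in(0,1)$ such that, for large $n$ and $v\in\Z^{\calB}$ with
$\|v\|\le\lambda^{2c_0n}$, the equality $h_nv=0$ implies $c_\gamma(n,v)=0$ for
all $\gamma\in\Lambda$.
\end{lemma}

\begin{proof}
Choose $\mathcal S$ so that $\Lambda$ consists of $\mathcal S$-units. If the
conclusion fails, take a minimal vanishing subsum of the nonzero terms of
\eqref{eq:expansion}, and clear a fixed denominator. The double sum in
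\eqref{eq:evertse} is at most $Cc_0n$. The subsum involves two distinct
eigenvalues $\gamma,\gamma'$, so $\hgt(x)\ge n\hgt(\gamma/\gamma')-Cc_0n$. The
ratio $\gamma/\gamma'$ is not a root of unity, so its height is positive. For
small $c_0$, condition \eqref{eq:evertse} holds and $\hgt(x)\ge cn$. This is
impossible for large $n$.
\end{proof}

\begin{proposition}\label{prop:anti}
Let $n$ be large and $n<n'\le(1+c_0)n$. For every $n'$-tile, every $z\in\Z$
and every $N\ge0$,
\[
 \PP\bigl(s_n=z,\text{ and $(n,n']$ has at least $N$ active levels}
 \mid T_{n'}\bigr)\le Ce^{-cN/\log n}.
\]
\end{proposition}

\begin{proof}
Put $S_\gamma=\sum_{n\le j<n'}c_\gamma(j,p_j)\gamma^j$. We have
$s_n-s_{n'}=h_nv$ and $S_\gamma=c_\gamma(n,v)\gamma^n$, where
$v=\sum_{n\le j<n'}A^{j-n}p_j=O(\lambda^{c_0n})$. By
Lemma~\ref{lem:separation}, all sequences with $s_n=z$ have the same family
$(S_\gamma)$.

Take $G=\lceil C_1\log n\rceil$, with $C_1$ so large that
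$n^{g_\gamma}|\gamma|^{-G}\to0$ whenever $|\gamma|>1$. A tile of level
$j\in[n+G,n']$ is \emph{splitting} if it is free, or if it is attached to a
nonquiet $e$ with $|\Delta|\le\eta\lambda^{-G}/2$. We claim that a splitting
tile has two descendants, a bounded number of levels lower, such that
sequences through the first and through the second never have the same
family $(S_\gamma)$.

For a free tile, apply Lemma~\ref{lem:spread} at depth $L_1$ to the
coordinate $\gamma=\gamma_*$, and put $i=j-L_1$. The digits leading to two
suitable descendants give contributions to $S_\gamma$ that differ by at least
$(c\beta^{L_1}-C)i^{g_\gamma}\beta^i$. The lower digits contribute at most
$Ci^{g_\gamma}\beta^i$. A large fixed $L_1$ proves the claim.

In the second case, \eqref{eq:deviation} shows that all descendants follow
the graph $E$ for $G$ steps. For $|\gamma|>1$, the digits below level $j$ thus
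contribute $\gamma^j(P_\gamma(j)+o(1))$ to $S_\gamma$. Here $P_\gamma$ is given by
\eqref{eq:P} for any path from $e$ beginning with these $G$ steps. Choose
$\gamma$ for which $P_\gamma$ depends on the path, and let $g$ be the highest
degree whose coefficient does. By continuity, there are two finite paths
from $e$, independent of $n$, such that this coefficient differs by at least
$c$ between any extension of the first and any extension of the second. The
lower coefficients are bounded. The values $P_\gamma(j)$ then differ by at
least $cj^g/2$, which proves the claim.

At each splitting level, the event $s_n=z$ therefore becomes impossible
within boundedly many steps with conditional probability at least $c$.
Apply this at successive splitting levels, waiting each time for those steps
to finish. The probability of having $s_n=z$ and at least $N'$ splitting
levels is then at most $Ce^{-cN'}$.

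Finally, by \eqref{eq:deviation}, an attached tile with
$|\Delta|>\eta\lambda^{-G}/2$ is followed by a free one within $G+C$ steps. Every
active level above $n+2G+C$ is thus at most $G+C$ steps above a splitting
level. Hence $N$ active levels give at least $cN/G-C$ splitting levels.
\end{proof}

\subsection{Completion of the proof}

\begin{proposition}\label{prop:survival}
There are $n_*$ and $c_*>0$ such that, for every large $q$, the union of the
unmatched $n_*$-tiles has lower density at least $c_*/2$ in $\N$.
\end{proposition}

\begin{proof}
Choose $m$ with $2\eta<q\lambda^{-m}\le2\lambda\eta$. The configuration of any
$m$-tile other than the first deviates by $q\lambda^{-m}+O(\kappa^m)$ from a
diagonal one, so the tile is free. Start the random sequence in such a tile.
Take $L$ from Proposition~\ref{prop:escape}, and let $c_*$ be a lower bound for
the probability of a descendant $L$ levels lower.

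For a large $k_0$, independent of $q$, set
\[
 n_k=\min\bigl\{\lfloor(1+c_0/2)^k\rfloor,\,m-L\bigr\}\qquad(k_0\le k\le k_1),
\]
where $k_1$ is the first index with $n_k=m-L$. Put $n_*=n_{k_0}$,
$I_k=(n_k,n_{k+1}]$, $\sa_k=\sa(n_k)$ and $\sff_k=\sff(n_k)$. Note that
$\log n_k\asymp k$. Let $\calD$ be the event that $T_{n_*}$ is matched. It
suffices to prove $\PP(\calD)\le1-c_*/2$.

\emph{Step 1: activity does not drop abruptly.} Let $\calG$ be the event
\[
 \sa_{k+1}-\sa_k\le k^3(\sa_k+1)\qquad(k_0\le k<k_1).
\]
On $\calD\cap\{\sa_k=i\}$, Lemma~\ref{lem:representation} places $s_{n_k}$ in a
deterministic set of at most $e^{Ck(i+1)}$ integers.
Proposition~\ref{prop:anti} gives
\begin{equation}\label{eq:G}
 \PP(\calD\setminus\calG)\le\sum_{k\ge k_0}\sum_{i\ge0}
 Ce^{(Ck-ck^2)(i+1)}\le\sum_{k\ge k_0}e^{-k}.
\end{equation}

\emph{Step 2: few free levels give sparse offsets.} Call $k$ \emph{low} if
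$\sff_j\le(\log j)^4$ for all $k_0\le j\le k$. The index $k_0$ is low. We claim
that on $\calG$ every low $k$ satisfies
\begin{equation}\label{eq:activity}
 \sa_k+1\le k^{8(\sff_k+1)} .
\end{equation}
Assume this for all $j<k$. Then $\sa_{j+1}=e^{o(j)}$ for these $j$, so no $I_j$
with $j\le k-2$ consists entirely of active levels. Each of the at most
$\sff_k+1$ active runs in $(n_*,n_k]$ therefore meets at most two of the
$I_j$. Hence $\sa_k+1\le(k^3+1)^{2(\sff_k+1)}$, which gives \eqref{eq:activity}.

By Lemma~\ref{lem:representation}, on $\calD\cap\calG$ and for low $k$, the
offset $s_n$ is $n$-sparse for all $n_*\le n\le n_k$. If $k<k_1$, then
$\sa_{k+1}=e^{o(k)}$, so the same holds for those $n\in I_k$ with
$\sff(n)\le(\log k)^4$. In particular, if $k_1$ is low, then $s_{m-L}$ is
sparse. As $T_m$ is free,
\begin{equation}\label{eq:top}
 \PP(\calD\cap\calG,\ k_1\text{ is low})\le1-c_* .
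\end{equation}

\emph{Step 3: the last low index.} Let $t$ be a stopping level for the
descending sequence. Apply Proposition~\ref{prop:escape} at successive free
levels at most $t$ and at least $L$ apart. We obtain
\begin{equation}\label{eq:trials}
 \PP\bigl(\sff(t)\ge N,\text{ and $s_n$ is $n$-sparse for all }n_*\le n\le t\bigr)
 \le(1-c_*)^{N/L-1}.
\end{equation}
Suppose that $\calD\cap\calG$ holds and that the largest low index is $k<k_1$.
If $\sff_k\ge(\log k)^2$, then \eqref{eq:trials} with $t=n_k$ bounds the
probability by $Ce^{-c(\log k)^2}$.

If $\sff_k<(\log k)^2$, then \eqref{eq:activity} gives
$\sa_{k+1}\le e^{9(\log k)^3}$. Put $N=\lfloor(\log k)^4\rfloor$, so that
$\sff_k<N\le\sff_{k+1}$. There is a free level $t\in I_k$ with $\sff(t)=N$, and by
Step~2 all offsets from $t$ downwards are sparse. This $t$ is the $i$th free
level counted from the top of $I_k$, for some $i\le e^{9(\log k)^3}$. For each
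fixed $i$ that is a stopping level. By \eqref{eq:trials}, the probability of
this case is at most $Ce^{9(\log k)^3-c(\log k)^4}$.

Both bounds are summable in $k$, and their constants do not depend on $k_0$.
Together with \eqref{eq:G} and \eqref{eq:top}, they give $\PP(\calD)\le1-c_*/2$
once $k_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Case (a) was settled in Section~\ref{sec:return}. By Moss\'e's recognizability
theorem \cite{Mosse}, a window of $\omega$ of bounded radius around a position
determines whether an $n_*$-tile starts there, and its type. Within a bounded
distance of each unmatched $n_*$-tile there is thus a position $x$ with
$\omega_x\ne\omega_{x+q}$. By unique ergodicity these positions have density
$d_\nu(q)$. Proposition~\ref{prop:survival} now bounds $d_\nu(q)$ below for
large $q$, and the finitely many remaining values are positive.
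\end{proof}

\section{Weak mixing and discrete spectrum}\label{sec:spectrum}

We use Host's theorem \cite{Host}, stated in this form in \cite[Theorem~2.1]{BMS}.
The number $e^{2\pi it}$ is an eigenvalue of the system if and only if
$t|\sigma^n(r)|\to0$ modulo one for every return word $r$. Host also proved
that the eigenfunctions can be taken continuous.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
(i) Let $\gamma\ne\lambda$ be a conjugate of $\lambda$. A relation
$\gamma^i=\lambda^j$ with $i,j\ge1$ would give $i=j$ by comparing heights,
contrary to $|\gamma|<\lambda$. By Theorem~\ref{thm:criterion}(b), rigidity thus
forces $|\gamma|\le1$. By (a) and Kronecker's theorem, every visible eigenvalue
has a conjugate of modulus greater than one. By (b), a positive power of that
conjugate is a positive power of $\lambda$.

(ii) Suppose that $\sigma$ is rigid. Then $\lambda$ is Pisot, and by (i) there is
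$p$ such that, for each return word $r$, each $0\le i<p$ and large $n$,
\[
 |\sigma^{pn+i}(r)|=\sum_{j=1}^p\Tr_{\Q(\lambda)/\Q}\bigl(Q_j(n)\lambda^{jn}\bigr),
 \qquad Q_j\in\Q(\lambda)[X].
\]
Let $N$ be a common denominator of these finitely many polynomials. If
$\lambda$ is irrational, take $t=N\lambda$. For $x=Q_j(n)\lambda^{jn}$, we have
$t\Tr x-\Tr(tx)\to0$ and $\Tr(tx)\in\Z$. If $\lambda$ is an integer, the lengths
are eventually divisible by $\lambda$, and we take $t=1/\lambda$. In both cases
$e^{2\pi it}\ne1$ is an eigenvalue.

(iii) Discrete spectrum implies rigidity. Conversely, let $\sigma$ be rigid.
By the proof of (i) and nonresonance, $\Lambda$ is the set of conjugates of the
Pisot number $\lambda$. The rest is the finite overlap argument of
\cite{Solomyak}, combined with Lemma~\ref{lem:HS}. We use the notation of
Section~\ref{sec:return} and the tiles and offsets of Section~\ref{sec:tiles},
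with any $\zeta\in(0,\min\ell)$. Now $h_nv=\Tr(\lambda^n\ell v)$ for rational $v$
and $n\ge|\calB|$.

Fix $b\in\calB$ and take $q=h_{n+k}(b)$ with $k\ge0$. The offset of an $n$-tile
is $h_nv$, where $v$ is obtained from a bounded integer vector by $k$ maps
$v\mapsto Av+p_j$. The other conjugates of $\ell v$ stay bounded because
$\lambda$ is Pisot. So does $\ell v$ itself, because the offset is
$O(\lambda^n)$. Thus $\ell v$ lies in a fixed finite set.

Call $(i,k)$ a \emph{coincidence} if there is $i'>i$ with $b_{i'}=b_i$ and
$\ell(b_i\cdots b_{i'-1})=\lambda^k\ell(b)$. By the finiteness just proved, there
is $n_*$ such that for $n\ge n_*$ the $i$th $n$-tile is matched exactly when
$(i,k)$ is a coincidence. Let $\delta_k$ be the density of the indices $i$ for
which it is not. Recognizability at level $n_*$ gives
\[
 \delta_k\asymp d_\nu(h_{n_*+k}(b)).
\]
By rigidity and Lemma~\ref{lem:HS}, $\liminf\delta_k=0$.

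The descendants of $(i,k)$ are the pairs $(i_1,k+j)$, where $i_1$ is a position
in the block $\tau^j(b_i)$ of $b_0b_1\cdots$. Every pair has a coincidence among
its descendants. Otherwise, by uniform recurrence, a set of indices $i$ of
positive density would have none, and $\delta_{k+j}$ would be bounded below.
The number of steps needed depends only on the type of the tile, the word $w$
of its configuration and the number $\ell v$. It is therefore bounded, and
$\delta_k$ decays exponentially.

Hence $\sum_nd_\nu(h_n(b))<\infty$ for each $b$. For any $J$, the tile
decomposition writes every $q\ge0$ as $\sum_{j\ge J}h_jz_j+O(\lambda^J)$ with
bounded integer vectors $z_j$. So $\Z$ is totally bounded for the metric
$d_\nu(q-q')$. Every cylinder function then has a precompact orbit in
$L^2(\nu)$, and the spectrum is purely discrete.
\end{proof}

\section{Self-similar Bruin maps}\label{sec:bruin}

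\subsection{The period substitution}

Let $T_\alpha$ be nondegenerate self-similar, with Gauss digits $(k_n)$ of
period $p$, and put $N=d+1$. Define
\[
 \chi_k(i)=i+1\ \ (i<d),\qquad\chi_k(d)=N1^k,\qquad\chi_k(N)=N1^{k-1},
\]
with incidence matrices $M_k$, and let $\sigma=\chi_{k_1}\circ\dots\circ\chi_{k_p}$.
By \cite[Proposition~5 and Lemma~6]{Bruin}, the coding by $\calP$ identifies the
dynamics on the attractor, outside a countable set, with the subshift of
$\sigma$. The invariant probabilities correspond; see also
\cite[Section~2.4]{HS}.

To a sequence $(x_n)$ attach the rows
$\mathbf x_n=(x_{n+1},\dots,x_{n+d},x_{n+d}-x_n)$. The relation
$\mathbf x_n=\mathbf x_{n-1}M_{k_n}$ is equivalent to
\begin{equation}\label{eq:recurrence}
 x_{n-1}-x_n=(k_n-1)x_n+(x_{n+d-1}-x_{n+d}).
\end{equation}
This can be solved over $\Z$ in both directions, so $M$ is unimodular. Let
$(a_n)_{n\in\Z}$ be the solution with $a_i=\alpha_i$ for $0\le i\le d$. Then
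$G_d^n(\alpha)=(a_{n+1},\dots,a_{n+d})/a_n$. Hence $(a_n)$ is positive and
strictly decreasing, and $a_{n+p}=\varrho a_n$ with $\varrho=a_p<1$.

Its differences are positive and tend to zero. By \eqref{eq:recurrence} and
periodicity, \emph{each residue class modulo $d$ contains infinitely many $n$,
of both signs, with $k_n\ge2$}.

The first letter of $\chi_k(i)$ is $\min(i+1,N)$, so for large $r$ every
$\sigma^r(i)$ begins with $N$. At a step with $k_n\ge2$ this letter produces a
$1$, which the remaining steps carry round the cycle $1\to2\to\dots\to d\to1$.
Since all residues occur, $\sigma$ is primitive. Its Perron eigenvalue is a
unit greater than one, hence irrational, so $\sigma$ is aperiodic. Finally, as
observed in \cite[Section~3.3]{HS}, each $\sigma^r(i)$ is a product of return
words to $N$. The return-word columns therefore span $\Q^N$.

\subsection{A small visible eigenvalue}

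\begin{lemma}\label{lem:small}
Some $\gamma\in\Lambda$ satisfies $|\gamma|\le\varrho<1/\lambda$.
\end{lemma}

\begin{proof}
Let $\mathbf l_n=(a_n-a_{n+1},\dots,a_{n+d-1}-a_{n+d},a_{n+d})^{\mathsf T}$. By
\eqref{eq:recurrence},
\[
 \mathbf l_{n-1}-M_{k_n}\mathbf l_n=(k_n-1)(a_n-a_{n+d-1})\,(1,0,\dots,0)^{\mathsf T}.
\]
As $d\ge2$, the column $\mathbf l_0-\varrho M\mathbf l_0$ is nonnegative and nonzero.
Pairing it with a positive left Perron vector gives $\lambda\varrho<1$.

Now let $(x_n)$ be the solution with $\mathbf x_0=-\one$, that is, $x_0=0$ and
$x_1=\dots=x_d=-1$. Solving backwards gives $(x_{-d},\dots,x_0)=(1,0,\dots,0)$.
By \eqref{eq:recurrence}, a solution that is nonnegative and nonincreasing on
$d+1$ consecutive indices stays so at all earlier indices. Thus $x_n\ge1$ for
$n\le-d$. Since every residue class contains digits $k_n\ge2$, all differences
$x_{n-1}-x_n$ are positive for sufficiently negative $n$. The same backward
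invariance, applied to $x_n-ca_n$ with small $c>0$, gives $x_n\ge ca_n$ as
$n\to-\infty$. Hence $\|\one M^{-j}\|\ge c\varrho^{-j}$.

The return words span $\Q^N$ and $M$ is invertible. So for all $j\in\Z$, the
entries of $\one M^j$ are combinations of the $\gamma^j$, $\gamma\in\Lambda$,
with polynomial coefficients. One of these $\gamma$ must satisfy
$|\gamma|\le\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bruin}]
Suppose that $\sigma$ is rigid, and take $\gamma$ from Lemma~\ref{lem:small}. By
Theorem~\ref{thm:classification}(i), $\gamma^i$ is conjugate to $\lambda^j$ for
some $i,j\ge1$. All conjugates of $\gamma$ have modulus at most $\lambda$, so
$j\le i$. The conjugates of $\lambda^j$ other than itself lie in the closed unit
disc. Its norm therefore has absolute value at most $\lambda^j|\gamma|^i<1$,
which is impossible for a nonzero algebraic integer. Thus
$\inf_{q\ge1}d_\nu(q)>0$, and the coding transfers this bound to $T_\alpha$.
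\end{proof}

\section{The three-letter example}\label{sec:example}

\subsection{The substitution and its heights}

Let $\sigma$ be the substitution of Theorem~\ref{thm:example}. Its matrix is
primitive, with eigenvalues $4,2,0$. On the return words $\mathtt0=a$ and
$\mathtt1=bcc$ it acts by
\[
 \tau:\quad\mathtt0\mapsto\mathtt{0010},\qquad\mathtt1\mapsto\mathtt{0111}.
\]
In this section the $n$-tiles are the blocks $\sigma^n(\mathtt0)$ and
$\sigma^n(\mathtt1)$ of $\omega=\sigma^\infty(a)$. Both types have frequency $1/2$,
and their lengths are
\[
 h_n(\mathtt0)=2\cdot4^n-2^n,\qquad h_n(\mathtt1)=2\cdot4^n+2^n .
\]
Thus $\Lambda=\{4,2\}$. The \emph{balance} $|w|_{\mathtt1}-|w|_{\mathtt0}$ of a word
is doubled by $\tau$. It is therefore $O(\sqrt{|w|})$ on admissible words, and
unbounded. In particular, $\sigma$ is aperiodic.

\subsection{The rigidity sequence}

For $r\in\Z$ put $\delta(r)=\limsup_md_\nu(2^mr)$. Then $\delta(0)=0$, and
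otherwise $\delta(r)$ depends only on the odd part of $|r|$. We show that
$\delta=0$.

Let $r\ge1$ and $q=4^{n+1}r$. Pair the $i$th tile of level $n-k$ with the tile
of index $i+2r4^k$. Their starting points differ by $q+2^{n-k}B$, where $B$ is
the balance of the $2r4^k$ tiles from index $i$ onwards. Follow a random
position downwards from level $n$, and let $G$ be the first $k$ for which the
paired tiles have the same type. From now on $B$ denotes the balance at that
step. As $n\to\infty$ the two tile lengths become asymptotically equal, so
$(G,B)$ has a limit law $\PP_r$, in which each child has probability $1/4$.
The words $\tau(\mathtt0)$ and $\tau(\mathtt1)$ agree in two positions, whence
\begin{equation}\label{eq:drift}
 \PP_r(G>k)\le2^{-k},\qquad|B|\le C2^G\sqrt r .
\end{equation}

Moreover, $\PP_r(B=0)>0$. Indeed, the balances of consecutive words of length
$2r$ are even, differ by at most two and have mean zero, so one of them
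vanishes. Either the corresponding tiles have the same type, or their first
children do, again with balance zero.

On a tile where the process stops, comparison at distance $q$ is the same as
comparison at distance $s=-2^{n-G}B$ within that tile, except near its ends.
For fixed $(G,B)$ we have $s=o(4^n)$. Cut the tile into $j$-tiles with
$|s|\ll4^j\ll4^n$. The two types occur in asymptotically equal proportions, so
the mismatch density on the tile is $d_\nu(s)+o(1)$. Consequently
\[
 d_\nu(4^{n+1}r)=\EE_r\,d_\nu(2^{n-G}B)+o(1).
\]
Separating the two parities of $m$, we obtain
\begin{equation}\label{eq:subharmonic}
 \delta(r)\le\max\bigl\{\EE_r\delta(B),\ \EE_{2r}\delta(B)\bigr\}.
\end{equation}

For $\varepsilon>0$, let $r$ maximize $\delta(r)-\varepsilon\log r$ among positive odd
integers. Write $B'$ for the odd part of $|B|$, with $B'=1$ if $B=0$. Then
$\delta(B)\le\delta(r)+\varepsilon\log(B'/r)$. For one of the two laws,
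\eqref{eq:subharmonic} and \eqref{eq:drift} give
\[
 \log r\le\EE\log B'\le\tfrac12\log r+C .
\]
So $r$ is bounded independently of $\varepsilon$, and $\delta$ attains its supremum.
At a maximum point, \eqref{eq:subharmonic} and $\PP(B=0)>0$ force this supremum
to be zero. Hence $d_\nu(2^m)\to0$, and $\sigma$ is rigid along $2^m$.

\subsection{The continuous component}

If $e^{2\pi it}$ is an eigenvalue, Host's theorem gives
$2^{n+1}t=t(h_n(\mathtt1)-h_n(\mathtt0))\to0$ modulo one. Thus $t$ is a dyadic
rational. Suppose that $t=j/2^{k+1}$ with $j$ odd and $k\ge0$. For a type $u$,
let $F_n(u)$ be the sum of $e^{-2\pi itx}$ over the positions $x$ of the letter
$a$ in $\sigma^n(u)$. Both heights at level $k$ give the phase $-1$, so
\[
 F_{k+1}(\mathtt0)=F_k(\mathtt1)-F_k(\mathtt0)=-F_{k+1}(\mathtt1).
\]
Both heights at level $k+1$ give the phase $1$, and the two types are equally
frequent. Therefore
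\[
 \frac1N\sum_{x<N,\ \omega_x=a}e^{-2\pi itx}\longrightarrow0 .
\]
By unique ergodicity and continuity of the eigenfunctions, the nonzero function
$\mathbf1_{[a]}-\nu([a])$ is orthogonal to every eigenfunction. The spectrum is
not purely discrete, and Theorem~\ref{thm:example} is proved.

\end{document}
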